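\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title{A Subcubic FPTAS for the Knapsack Problem\\ With Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $K$-item knapsack problem asks for a most profitable set of at most $K$ items whose weight fits a budget. The fastest known FPTAS, due to Li and Lee, runs in $\Ot(n+z^2/\eps^2)$ time, where $z=\min\{K,1/\eps\}$. This is $\Ot(n+\eps^{-4})$ in the worst case.

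We give a randomized FPTAS with running time $\Ot(n+\zeta^{3/4}/\eps^{2})$, where $\zeta=\min\{K,\eps^{-1/2}\}$. This is $\Ot(n+\eps^{-2.375})$ for every $K$. With the recent subquadratic algorithms for $(\min,+)$-convolution, the bound becomes $\Ot(n+\zeta^{0.741}/\eps^{1.961})$, and the worst case becomes $\Ot(n+\eps^{-2.331})$.

The main tool is a way to perform many approximate convolutions so that together they lose only a logarithmic factor more than a single one. It also shows that the 0-1 knapsack problem has an FPTAS whose exponent equals that of $(\min,+)$-convolution, as long as the latter is at least $3/2$. This lowers the best known bound for that problem from $\Ot(n+\eps^{-1.981})$ to $\Ot(n+\eps^{-1.961})$.
\end{abstract}

\section{Introduction}

An instance of the \emph{0-1 knapsack problem} (0-1 KP) consists of a budget $W$ and a set $E$ of $n$ items, where item $e$ has a \emph{profit} $p_e$ and a \emph{weight} $w_e$. The \emph{$K$-item knapsack problem} ($K$KP) also limits the number of chosen items:
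\[
\max\Big\{\sum_{e\in E}p_ex_e\ \Big|\ \sum_{e\in E}w_ex_e\le W,\ \ \sum_{e\in E}x_e\le K,\ \ x_e\in\{0,1\}\Big\}.
\]
The case $K=n$ is 0-1 KP. The problem occurs as a subroutine in scheduling, bin packing and assortment planning; see \cite{CKPP00,KPP04,LL19}.

All input numbers are nonnegative integers of size at most $U$, and $1\le K\le n$. The notation $\Ot$ hides factors polylogarithmic in $n$, $1/\eps$ and $U$. \emph{With high probability} means with probability at least $1-(n/\eps)^{-c}$ for any fixed $c$.

\paragraph{Complexity of knapsack problems.}
Two general packing constraints rule out a fully polynomial time approximation scheme (FPTAS) unless P${}={}$NP \cite{MC84}. With one constraint, the running time is tied to $(\min,+)$-convolution \cite{CMWW19}. We call $\rho$ \emph{admissible} if the $(\min,+)$-convolution of two arrays of length $m$ with entries in $\mathbb Z\cup\{\infty\}$, together with a minimizing index for each output entry, can be computed with failure probability $\eta$ in time $\Ot(m^\rho)$ times a polynomial in $\log(1/\eta)$ and the bit length of the entries. The exponent $2$ is trivially admissible. Alman and Vassilevska Williams \cite{AV26} obtained the first admissible exponent below $2$. Zhou \cite[Lemma 3.6]{Zhou26}, using a 3SUM algorithm of Wang, shows that $\rho=1.9602$ is admissible.

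\subsection{Motivations and contributions}

\paragraph{Known results.}
Caprara, Kellerer, Pferschy and Pisinger \cite{CKPP00} gave the first FPTAS for $K$KP. It was accelerated by Mastrolilli and Hutter \cite{MH06} and then by Li and Lee \cite{LL19}, whose bound $\Ot(n+z^2/\eps^2)$ is, to our knowledge, still the best one.

Meanwhile, 0-1 KP has moved far ahead. Chen, Lian, Mao and Zhang \cite{CLMZ24} and Mao \cite{Mao24} reached $\Ot(n+\eps^{-2})$. The former authors recently obtained $\Ot(n+\eps^{-(1+\rho/2)})$ for every admissible $\rho\in(1,2)$ \cite{CLMZ26}. Two questions arise. \emph{How much of the gap between $\eps^{-4}$ and $\eps^{-2}$ is really caused by the cardinality constraint? Can an FPTAS keep all of the saving of a fast convolution algorithm, rather than half of it?}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Problem}&\textbf{Reference}&\textbf{Time}&\textbf{Worst case over $K$}\\ \hline\hline
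$K$KP&\cite{CKPP00}&$O(nK^2/\eps)$&\\ \hline
$K$KP&\cite{MH06}&$O(n+Kz^2/\eps^2)$&\\ \hline
$K$KP&\cite{LL19}&$\Ot(n+z^2/\eps^2)$&$\Ot(n+\eps^{-4})$\\ \hline
$K$KP&This paper, $\rho=2$&$\Ot(n+\zeta^{3/4}/\eps^2)$&$\Ot(n+\eps^{-2.375})$\\ \hline
$K$KP&This paper, $\rho=1.9602$&$\Ot(n+\zeta^{0.741}/\eps^{1.961})$&$\Ot(n+\eps^{-2.331})$\\ \hline\hline
0-1 KP&\cite{CLMZ24,Mao24}&$\Ot(n+\eps^{-2})$&\\ \hline
0-1 KP&\cite{CLMZ26}&$\Ot(n+\eps^{-1.981})$&\\ \hline
0-1 KP&This paper&$\Ot(n+\eps^{-1.961})$&\\ \hline
\end{tabular}
\caption{Running times of FPTASs, with $z=\min\{K,\eps^{-1}\}$ and $\zeta=\min\{K,\eps^{-1/2}\}$. The schemes of \cite{CLMZ26} and of this paper are randomized.}
\label{tab}
\end{table}

\paragraph{Our contributions.}
Table~\ref{tab} lists the results. Theorem~\ref{thm:main} gives an FPTAS for $K$KP with running time
\[
\Ot\big(n+\zeta^{(1+\rho)/4}\,\eps^{-\rho}\big)
\]
for every admissible $\rho\in[1.9,2]$. Even with the naive convolution algorithm, the second term is smaller than that of \cite{LL19} by a factor of at least $z^{5/4}$. With $\rho=1.9602$, it is truly subquadratic for $K\le\eps^{-0.05}$. Theorem~\ref{thm:kp} gives $\Ot(n+\eps^{-\rho})$ for 0-1 KP and every admissible $\rho\in[3/2,2]$, which answers the second question in this range.

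The natural goal for the first question is $\Ot(n+\eps^{-\rho})$ for every $K$. We reach it when $K$ is polylogarithmic and when the constraint is absent, but not in general. Unlike \cite{LL19}, we use randomness, allow logarithmic factors in $U$, and do not optimize space.

\subsection{Technique overview}

As in the functional approach of Chan \cite{Chan18}, we split the items recursively and combine tables of partial solutions by convolution. There are two obstacles.

The first is that errors add up. A level of the recursion with $m$ convolutions normally needs precision $\eps\OPT/m$ in each of them. We instead keep, for each scale $s=1,2,4,\dots$, each profit window of length about $s\eps\OPT$ and each of $\Ot(s)$ slopes $\theta$, one solution minimizing $w-\theta p$. This costs $\Ot(s)$ convolutions of length $O(1/(s\eps))$, so the scale $s=1$ dominates. A partial solution can be replaced by a fractional point between two kept solutions, and the loss is proportional to the freedom that this point has to move. If the total freedom is small, so is the loss. Otherwise a few of the points can absorb a larger rounding error, and the remaining ones pass to the next scale. An entire level then loses only $\Ot(\eps\OPT)$.

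Roundings whose errors do not accumulate were found earlier by Bringmann and Nakos \cite{BN21} for subset sum and by Mao \cite{Mao24} for 0-1 KP. Mao's scheme, based on convex hulls, is the closest to ours. The new point is that the expensive part of our scheme consists of ordinary $(\min,+)$-convolutions. Setting items aside to repair a rounding error also appears, in an exact setting, in \cite{CMZ26}.

The second obstacle is that tables must record cardinality. A random halving splits a solution evenly up to about $\sqrt K$ items, so only that many cardinalities matter. Such concentration arguments are used in \cite{Bri17,DJM23,HX24}. For large $K$ we do better, because a near-optimal solution is cut out by a halfplane in each narrow profit class. Halving along a spanning path of low crossing number, a method from discrepancy theory \cite{CW89,MWW93,HS11}, reduces the number of relevant cardinalities to $\Ot(\eps^{-1/4})$.

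\section{Item Preprocessing}\label{sec:pre}

Let $N$ be the least power of four that is at least $\eps^{-1}\log^{c}(2nU/\eps)$, for a large constant $c$. Discard the items of profit zero or of weight above $W$; we may assume that some item remains. A $1/2$-approximation can be found in linear time \cite{CKPP00}. Using it, multiply all profits by a power of two so that $N/4\le\OPT\le N$. It now suffices to find a feasible set of profit $\OPT-\Ot(1)$, since the hidden factor will not depend on $c$.

Round every profit down to $1+\log_2N$ significant bits. This loses at most $1$ and leaves $\Ot(N)$ distinct profits. For each profit $p$, keep only the $\min\{K,\lfloor N/p\rfloor\}$ lightest items, as no feasible set contains more. Then, for every $a\ge1$,
\begin{equation}\label{eq:size}
|E|=\Ot(NK),\qquad |\{e:p_e>N/a\}|=\Ot(Na).
\end{equation}
Add $K$ \emph{dummy} items of profit and weight zero. Items with $p_e\le1$, including the dummies, are called \emph{tiny}. Fix an integer $\beta=\Ot(1)$ such that all profits are multiples of $2^{-\beta}$ and both the total profit and the total weight are below $2^\beta$.

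We identify a set $X$ of items with the point $(p(X),w(X))$ given by its total profit and weight. Fix a perturbation $(\tilde p_e,\tilde w_e)$ of the single items into general position that changes each coordinate by less than $1/4$ in total. It is used only to define and to exploit the following notion.

\begin{definition}[Regular set]
For an integer $t\ge0$, the \emph{class} $E_t$ consists of the items with $t\le p_e<t+1$. A set $S$ is \emph{regular} if, for every $t$, some line strictly separates the perturbed points of $S\cap E_t$ from those of $E_t\setminus S$.
\end{definition}

\begin{proposition}\label{prop:regular}
For every feasible set $O$ there is a regular feasible set $S^*$ with $|S^*|=K$ and $p(S^*)\ge p(O)-2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:regular}.
\end{proof}

\section{Convolution Without Error Accumulation}\label{sec:conv}

The \emph{length} of a segment is the difference between the profits of its endpoints. The \emph{margin} $\mar(y)$ of a point $y$ on a segment is the smaller of the differences in profit between $y$ and the two endpoints. A segment of length zero is always replaced by its lighter endpoint.

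\begin{definition}[Sketch]\label{def:sketch}
Let $H$ be a power of two, possibly smaller than $1$. A family $A$ is an \emph{$H$-sketch} of a point $x$ if the following hold.
\begin{enumerate}
\item[(a)] For every $s\in\{1,2,4,\dots\}$ with $s<H$, some segment of length at most $2s$ with endpoints in $A$ contains a point $y$ with $w(y)\le w(x)$ and $|p(y)-p(x)|\le\mar(y)/s$.
\item[(b)] Some segment of length at most $2H$ with endpoints in $A$ contains a point $y$ with $w(y)\le w(x)$ and $|p(y)-p(x)|\le H/N$.
\end{enumerate}
\end{definition}

We first compute sketches, and then show that many of them can be used at once.

\subsection{Discretizing the slopes}

For a power of two $s\ge1$, define a set of $\Ot(s)$ slopes by
\[
\Theta_s=\{\pm(1+i/s)2^k:\ 0\le i<s,\ -\beta\le k<2\beta\}\cup\{\pm2^{2\beta}\}.
\]

\begin{lemma}\label{lem:interp}
Let $\theta<\theta'$ be consecutive in $\Theta_s$. Let $L,x,R$ be sets of items such that $d=p(x)-p(L)$ and $d'=p(R)-p(x)$ are nonnegative and
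\begin{equation}\label{eq:bracket}
w(L)\le w(x)-\theta d,\qquad w(R)\le w(x)+\theta'd'.
\end{equation}
Then the segment $LR$ contains a point $y$ with $w(y)\le w(x)$ and $|p(y)-p(x)|\le\mar(y)/s$.
\end{lemma}
\begin{proof}
If $d=0$, take $y=L$, and if $d'=0$, take $y=R$. If $\theta<0<\theta'$, then both slopes have absolute value $2^{-\beta}$. Since weights are integers, \eqref{eq:bracket} gives $w(L),w(R)\le w(x)$, and we take the point with $p(y)=p(x)$.

Otherwise the slopes have the same sign, and $|\theta-\theta'|\le\min\{|\theta|,|\theta'|\}/s$. Put
\[
Z=|\theta|d+|\theta'|d',\qquad y=\big(|\theta'|d'L+|\theta|dR\big)/Z.
\]
Then \eqref{eq:bracket} gives $w(y)\le w(x)$, and $|p(y)-p(x)|=|\theta-\theta'|dd'/Z$. The differences in profit between $y$ and the endpoints are $|\theta|d(d+d')/Z$ and $|\theta'|d'(d+d')/Z$. Both are at least $\min\{|\theta|,|\theta'|\}dd'/Z$.
\end{proof}

Part (ii) of the next lemma is a version of Dudley's approximation of convex curves \cite{Dud74}.

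\begin{lemma}\label{lem:extreme}
Let $\cC$ be a family of sets of items.
\begin{enumerate}
\item[(i)] For $\theta\in\Theta_s$, let $z_\theta\in\cC$ minimize $w-\theta p$. For every $x\in\cC$, some segment between two of the sets $z_\theta$ contains a point $y$ with $w(y)\le w(x)$ and $|p(y)-p(x)|\le\mar(y)/s$.
\item[(ii)] Suppose that the profits of $\cC$ lie in an interval of length $2H$. Given the lower convex hull of $\cC$, one can select in near-linear time $\Ot(\sqrt N)$ of its vertices that satisfy Definition~\ref{def:sketch}(b) for every $x\in\cC$. We call them the \emph{thinned hull}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the choice of $\beta$, the minimizer for the first slope has the smallest profit in $\cC$, and the minimizer for the last slope has the largest. So some consecutive slopes $\theta<\theta'$ satisfy $p(z_\theta)\le p(x)\le p(z_{\theta'})$. Minimality gives \eqref{eq:bracket} for $L=z_\theta$ and $R=z_{\theta'}$.

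(ii) Cut the profit axis into bands of length $H/\sqrt N$, and cut the slope axis at the points of $\Theta_{\sqrt N}$. Select the two ends of the hull, both ends of every edge that joins different bands, and every vertex whose two edges have slopes in different intervals. Profits and slopes increase along the hull, so $\Ot(\sqrt N)$ vertices are selected.

Let $L,R$ be consecutive selected vertices with $p(L)\le p(x)\le p(R)$. If $LR$ is an edge of the hull, take its point of profit $p(x)$. Otherwise $L$ and $R$ lie in one band, and all edges between them have slopes in one interval $[\theta,\theta']$. As $x$ lies on or above the hull, \eqref{eq:bracket} holds. Lemma~\ref{lem:interp} bounds the error by $(H/\sqrt N)/\sqrt N$.
\end{proof}

\subsection{Fast convolution algorithm}

A \emph{table} is a family of sets of items. Each set is stored as its profit, weight and cardinality, with pointers to the two sets whose union it is. The size of a table $\cX$ is written $\#\cX$. Let $\lambda=\Ot(1)$ be a power of two, to be fixed in Section~\ref{sec:tree}.

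\begin{lemma}\label{lem:merge}
Let $H\le P$ and $g\ge1$ be powers of two. Let $\cX,\cY$ be tables on disjoint sets of items, with all profits at most $\lambda P$. Suppose that, in each table, the numbers $\lfloor|X|/g\rfloor$ lie among $C$ consecutive integers. In time
\[
\Ot\big(PC^\rho H^{\rho-1}+C(\#\cX+\#\cY)\big)
\]
one can compute a table $\cX\otimes\cY$ of $\Ot\big(CP(1+\sqrt N/H)\big)$ unions $X\cup Y$ with the following property. If $X\in\cX$, $Y\in\cY$ and $|p(X)-p(Y)|\le\lambda H$, then the members of $\cX\otimes\cY$ whose cardinality is within $2(g-1)$ of $|X\cup Y|$ form an $H$-sketch of $X\cup Y$.
\end{lemma}
\begin{proof}
Cut the profit axis into intervals of length $\lambda H$. Call a pair $(X,Y)$ \emph{allowed} if the two profits lie in equal or adjacent intervals. At scale $s$, the \emph{cell} of a set $X$ is $(\lfloor|X|/g\rfloor,\lfloor p(X)/s\rfloor)$. For $\gamma\in\mathbb Z^2$, let $\cC_{s,\gamma}$ be the family of unions of the allowed pairs whose cells add up to $\gamma$. Within $\cC_{s,\gamma}$, profits differ by less than $2s$ and cardinalities by at most $2(g-1)$.

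The output has two parts. The first contains a minimizer of $w-\theta p$ in each nonempty $\cC_{s,\gamma}$, for all $s\in\{1,2,4,\dots\}$ with $s<H$ and all $\theta\in\Theta_s$. The second contains the thinned hull of each nonempty $\cC_{H,\gamma}$. The sketch property follows from Lemma~\ref{lem:extreme}. There are $\Ot(CP/s)$ relevant values of $\gamma$ at scale $s$, which gives the size bound.

For the first part, compute the lower hull of every cell of $\cX$ and of $\cY$. The minimum of $w-\theta p$ in a cell then takes one binary search. For each $\theta$ and each of the $O(P/H)$ pairs of equal or adjacent intervals, we need a two-dimensional $(\min,+)$-convolution of these minima. The arrays have size $C\times\lambda H/s$. After padding the rows and clearing denominators, this is an ordinary convolution of length $\Ot(CH/s)$ with entries of $\Ot(1)$ bits. Scale $s$ therefore costs
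\[
\Ot\big(\#\cX+\#\cY+s\,(P/H)\,(CH/s)^\rho\big)=\Ot\big(\#\cX+\#\cY+PC^\rho H^{\rho-1}\big).
\]

For the second part, each cell at scale $H$ forms allowed pairs with $\Ot(C)$ other cells. The lower hull of the sum of two cells is obtained in linear time by merging the edges of their hulls. The hull of $\cC_{H,\gamma}$ is the lower hull of the resulting chains. This takes $\Ot(C(\#\cX+\#\cY))$ time.
\end{proof}

\subsection{Rounding many sketches at once}

We begin with a pairwise rounding step in the style of pipage rounding \cite{AS04}.

\begin{lemma}[Sweep]\label{lem:sweep}
Let $y_1,\dots,y_m$ lie on segments of length at most $d$. They can be moved along their segments, keeping the total profit and not increasing the total weight, so that all but at most one are endpoints. Even if the remaining point is afterwards moved anywhere on its segment, the total profit of each interval of indices changes by at most $2d$.
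\end{lemma}
\begin{proof}
Scan the indices in order. Whenever two scanned points are not endpoints, change their profits by $t$ and $-t$. The total weight is linear in $t$, so it does not increase for one of the two signs of $t$. Move in that direction until one of the points reaches an endpoint.

When a prefix has just been scanned, its total profit is unchanged, and at most one of its points will move again. Hence its final change is at most $d$. An interval is the difference of two prefixes.
\end{proof}

\begin{lemma}[Simultaneous rounding]\label{lem:round}
Let $A_j$ be an $H$-sketch of $x_j$ for $j=1,\dots,m$. There are $x_j'\in A_j$ such that
\begin{align*}
\sum_jw(x_j')&\le\sum_jw(x_j),\\
\sum_jp(x_j')&\ge\sum_jp(x_j)-O(\log(H+2))-mH/N,\\
\Big|\sum_{j\in J}\big(p(x_j')-p(x_j)\big)\Big|&\le O(H)+|J|H/N\qquad\text{for every interval $J$ of indices.}
\end{align*}
\end{lemma}
\begin{proof}
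\emph{Assigning scales.} Initially all indices are unassigned. For $s=1,2,4,\dots$ with $s<H$, consider the points given by Definition~\ref{def:sketch}(a) for the unassigned indices. Each has margin at most $s$.
\begin{itemize}
\item If their margins sum to less than $4s$, put all unassigned indices into a set $V_s$ and stop.
\item Otherwise, choose a set $V_s$ of unassigned indices whose margins sum to a value in $[4s,5s]$, and continue.
\end{itemize}
If the process does not stop, put the remaining indices into $V_H$ and use Definition~\ref{def:sketch}(b) for them.

Replace each $x_j$ by its point $y_j$ at the assigned scale. No weight increases. The absolute changes in profit sum to at most $5$ over each $V_s$ with $s<H$, and they are at most $H/N$ for each index of $V_H$.

\emph{Rounding.} Process the sets $V_s$ from the largest scale to the smallest. Apply Lemma~\ref{lem:sweep} to $V_s$. This leaves at most one point $y$ that is not an endpoint, on a segment of length at most $2s$.

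Suppose that $s$ is not the smallest scale. The points of $V_{s/2}$ have not moved yet, and their margins sum to at least $2s$. Change the profit of each $y_j$ with $j\in V_{s/2}$ by $t\cdot\mar(y_j)$, where the margins are those before the move. For $|t|\le1$ all points stay on their segments. Move $y$ at the same time so that the total profit is constant. The total weight is again linear in $t$, so we can choose the sign of $t$ for which it does not increase. In either direction, $y$ reaches an endpoint with $|t|\le1$. We stop there and proceed to $V_{s/2}$.

At the smallest scale, which is $\min\{1,H\}$, move $y$ to its lighter endpoint. This loses at most $2$, and it is the only change of the total profit during the rounding. The first two claims follow.

For the third, the sweep of $V_s$ and the last move of its remaining point change the profit of $J$ by at most $4s$. The compensating move of $V_{s/2}$ changes it by at most $2s$. These bounds, and the bound $5$ for each scale $s<H$, sum to $O(H)$.
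\end{proof}

\section{Algorithm on a Halving Tree}\label{sec:tree}

This section builds a table that approximates an unknown set $S\subseteq F$, for a given set $F$ of items. The parameters are a bound $M\le\max\{n,N\}$ and powers of two $a,g\ge1$ with $a\le\min\{M,\sqrt N\}$. We assume that
\begin{equation}\label{eq:promise}
p_e\le N/a\ \ (e\in F),\qquad p(S)\le N,\qquad |S|\le M,
\end{equation}
and that $S$ is independent of the random choices made below. There are two modes, \emph{plain} and \emph{geometric}. In geometric mode we also assume that $S$ is the intersection of $F$ with a regular set.

Let $h=\lceil\log_2M\rceil$. For $0\le\ell\le h$, put $q_\ell=2^{-\ell}$, and let $H_\ell$ be $N\min\{q_\ell,\sqrt{q_\ell/a}\}$ rounded up to a power of two. Put
\[
D_\ell=\begin{cases}(q_\ell M)^{1/2}&\text{in plain mode,}\\ \min\{(q_\ell M)^{1/2},\,(q_\ell(N+M))^{1/4}\}&\text{in geometric mode,}\end{cases}
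\]
and let $g_\ell=\max\{1,q_\ell g\}$ and $C_\ell=1+D_\ell/g_\ell$. The sequence $H_\ell$ is nonincreasing, $q_\ell\le H_\ell\le q_\ell N$, and $H_\ell=q_\ell N$ when $q_\ell\le1/a$.

\subsection{Halving the items}

We use the following theorem of Har-Peled and Sharir, in a slightly weakened form.

\begin{theorem}[{\cite[Section 3.1]{HS11}}]\label{thm:hs}
Given $m\ge2$ points in general position in the plane, one can compute in $O(m^{1.01})$ time a spanning tree such that every line with $j\ge1$ points on one side crosses $O(\sqrt j\log m)$ edges.
\end{theorem}

Listing the points in depth-first order gives a spanning path with at most twice as many crossings.

Take a complete binary tree of height $h$, and let all items of $F$ enter its root. An item that enters a node of depth $\ell$ \emph{stays} there if $p_e>q_\ell N/2$ or $\ell=h$. The other items are paired up. In plain mode the pairing is arbitrary. In geometric mode, we compute the above path for each class separately and pair its first and second points, its third and fourth points, and so on.

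An independent fair coin for each pair sends one member to each child. Each unpaired item, of which there is at most one per class, goes to a random child. By \eqref{eq:promise}, items stay only at depths with $q_\ell\le1/a$. Let $S_v$ be the set of items of $S$ that enter the node $v$.

\begin{lemma}\label{lem:halving}
With high probability, the following hold for every node $v$, of depth $\ell$ say.
\begin{enumerate}
\item[(i)] At most $\kappa=O(\log(nN))$ items of $S$ stay at $v$.
\item[(ii)] $p(S_v)=\Ot(q_\ell N)$.
\item[(iii)] If $v$ has children $v',v''$, then $|p(S_{v'})-p(S_{v''})|=\Ot(H_\ell)$.
\item[(iv)] $\big||S_v|-q_\ell|S|\big|=\Ot(D_\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:halving}.
\end{proof}

\subsection{Computing the tables}

The items that stay at a node are handled by color coding, as in \cite{Bri17}. Number all items from $1$ to at most $2n$, and let $\Pi$ consist of the first $\kappa^2\lceil\log_2 2n\rceil+1$ primes. Any $\kappa$ items have distinct residues modulo some $\pi\in\Pi$, because the product of their differences has fewer than $|\Pi|$ prime factors.

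The algorithm takes a \emph{center} $k$, which is a guess for $|S|$. It visits the nodes bottom-up. At a node $v$ of depth $\ell$, the operator $\otimes$ has parameters $(P,H,g)=(q_\ell N,H_\ell,g_\ell)$, and the steps are as follows.
\begin{enumerate}
\item If $q_\ell\le1/a$, do the following for each $\pi\in\Pi$. For each residue modulo $\pi$, form the table consisting of $\emptyset$ and the single items that stay at $v$ and have this residue. Starting from $\{\emptyset\}$, combine these $\pi$ tables one after another by $\otimes$. Let $\cO_v$ be the union of the results over all $\pi$.
\item If $v$ is a leaf, put $\cT_v=\cO_v$. Otherwise put $\cT_v=\cT_{v'}\otimes\cT_{v''}$ for its children $v',v''$, and then, if $q_\ell\le1/a$, replace $\cT_v$ by $\cT_v\otimes\cO_v$.
\item Delete from $\cT_v$ each set $X$ with $p(X)>\lambda q_\ell N$ or $\big||X|-q_\ell k\big|>\lambda(D_\ell+q_\ell g)$.
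\end{enumerate}
The output is the table of the root. We take $\lambda\ge\max\Pi$, so that all operands at depth $\ell$ have profit at most $\lambda q_\ell N$, as Lemma~\ref{lem:merge} requires.

\begin{proposition}\label{prop:table}
Let $\lambda=\Ot(1)$ be sufficiently large, and suppose that $\big||S|-k\big|\le D_0+g$. With high probability, the output contains a set $S'$ with
\[
w(S')\le w(S),\qquad p(S')\ge p(S)-\Ot(1),\qquad \big||S'|-|S|\big|\le\lambda(g-1).
\]
The output has size $\Ot(C_0N)$. Running the algorithm for several centers takes $\Ot(|F|)$ time in plain mode, or $\Ot(|F|^{1.01})$ time in geometric mode, plus
\begin{equation}\label{eq:time}
\Ot\Big(M\sqrt N+N\max_\ell\big(C_\ell^\rho H_\ell^{\rho-1}+C_\ell^2\big)\Big)
\end{equation}
time for each center.
\end{proposition}
\begin{proof}
\emph{Approximation.} Assume that Lemma~\ref{lem:halving} holds and that all convolutions succeed. For each node $v$, fix a prime that separates the items of $S$ staying at $v$, and follow only this prime in Step~1.

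Arrange the applications of $\otimes$ in rounds, treating the depths from $h$ to $0$. Each depth has at most $\max\Pi$ rounds for Step~1 and two rounds for Step~2. A round at depth $\ell$ contains at most one application for each node of that depth. The total number $r$ of rounds is $\Ot(1)$ and does not depend on $\lambda$.

We maintain a \emph{selection} of one set from each table that is available and not yet consumed. These tables live on disjoint sets of items. Initially we select the items of $S$ in the residue tables, which is possible by the choice of primes. Let $S'_u$ be the set of selected items that enter the node $u$, so that initially $S'_u=S_u$.

Consider a round at depth $\ell$, with its applications listed from left to right. Let $x_j$ be the union of the two sets selected in the operands of the $j$th application. Suppose for now that the profits of these two sets differ by at most $\lambda H_\ell$. Lemma~\ref{lem:merge} then provides an $H_\ell$-sketch of $x_j$, and we select the sets $x_j'$ given by Lemma~\ref{lem:round}. The total weight does not increase. There are at most $1/q_\ell$ applications and $H_\ell\le q_\ell N$, so the total profit drops by $O(\log N)$.

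Let $u$ have depth $i\le\ell$. The applications in its subtree form an interval of length at most $q_i/q_\ell$. So $p(S'_u)$ changes by $O(H_\ell)+q_i=O(H_i)$. Each application changes a cardinality by at most $2(g_\ell-1)\le2q_\ell(g-1)$. Hence, until the table of $u$ is consumed,
\begin{equation}\label{eq:drift}
|p(S'_u)-p(S_u)|=O(rH_i),\qquad \big||S'_u|-|S_u|\big|\le2rq_i(g-1).
\end{equation}

We now check, by induction on the rounds, that the selection can always proceed.
\begin{itemize}
\item If $q_\ell\le1/a$, then $\lambda H_\ell=\lambda q_\ell N$, so the condition on the two profits holds automatically. Otherwise the operands are the tables of two children, and the condition follows from \eqref{eq:drift} and Lemma~\ref{lem:halving}(iii).
\item The selected set survives Step~3, by \eqref{eq:drift}, Lemma~\ref{lem:halving}(ii) and (iv), and the inequality $q_\ell D_0\le D_\ell$.
\end{itemize}
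Both points only require $\lambda$ to exceed polylogarithmic quantities that do not depend on $\lambda$. The set selected at the root is the required $S'$.

\emph{Running time.} The tree and the tables $\cO_v$ do not depend on $k$ and are computed once. In Step~1 all cardinalities are $\Ot(1)$, so the residue tables contribute $\Ot(|F|)$ in total. In Step~2, Lemma~\ref{lem:merge} applies with $C=\Ot(C_\ell)$.

Apart from the residue tables, every operand at depth $\ell$ has size $\Ot(C_\ell q_\ell N(1+\sqrt N/H_\ell))$, because the parameters of adjacent depths differ by constant factors. The $1/q_\ell$ nodes of depth $\ell$ therefore cost
\[
\Ot\big(NC_\ell^\rho H_\ell^{\rho-1}+NC_\ell^2+N^{3/2}C_\ell^2/H_\ell\big).
\]
If $q_\ell\le1/a$, then $H_\ell=q_\ell N$ and $C_\ell^2=O(q_\ell M)$, so the last term is $O(M\sqrt N)$. Otherwise $H_\ell\ge N/a\ge\sqrt N$, and the last term is at most the second. Finally, $H_0\ge\sqrt N$ gives the size of the output.
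\end{proof}

\section{Continuous Relaxation for Tiny Items}\label{sec:tiny}

When $K>N$, there may be too many tiny items to place in the tree. We thin them out if $K$ is moderately large, and we treat them fractionally if $K$ is very large.

\begin{lemma}\label{lem:prune}
In $\Ot(n)$ time one can discard all but $\Ot(K\sqrt N)$ tiny items so that, with high probability, the optimum drops by at most $2$.
\end{lemma}
\begin{proof}
Keep the dummies, and throw the other tiny items independently into $K$ buckets. Form a group for each bucket, each $\pi\in\Pi$, each residue modulo $\pi$ and each dyadic profit range $[H,2H)$. Keep the thinned hull of every group. There are $\Ot(K)$ groups, and every item is in $\Ot(1)$ of them.

With high probability, each bucket contains at most $\kappa$ items of a fixed optimal solution. Choose a separating prime for each bucket. The tiny items of the solution that are not dummies then lie in pairwise disjoint groups, one in each.

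By Lemma~\ref{lem:extreme}(ii), each such item $e$ can be replaced by a point on a segment between kept items of its group, with no more weight and with a loss of at most $H/N\le p_e/N$. These losses sum to at most $1$. The segments have length at most $1$. So Lemma~\ref{lem:sweep}, followed by moving the last point to its lighter endpoint, loses at most $1$ more. The cardinality is unchanged.
\end{proof}

\begin{lemma}\label{lem:relax}
Let $K\ge N$. In $\Ot(n+N^2)$ time one can build functions $\varphi_j(\omega)$ for $K-N\le j\le K$, each evaluable in $\Ot(1)$ time, with the following properties.
\begin{enumerate}
\item[(i)] If a set $X$ of at most $j$ tiny items has $p(X)\le N$ and $w(X)\le\omega$, then $\varphi_j(\omega)\ge p(X)-1$.
\item[(ii)] Given $j$ and $\omega\ge0$, one can find in $\Ot(n+N)$ time a set of $j$ tiny items with weight at most $\omega$ and profit at least $\varphi_j(\omega)-1$.
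\end{enumerate}
\end{lemma}
\begin{proof}
The tiny items form $\Ot(N)$ lists of equal profit. Sort each list by weight and store its prefix sums. For $\theta\in\Theta_N$, let $z_{j,\theta}$ consist of the $j$ tiny items with the smallest values of $w_e-\theta p_e$.

A binary search on the threshold value, with an inner binary search in each list, finds the profit and weight of $z_{K-N,\theta}$ in $\Ot(N)$ time. Extracting the next $N$ items with a heap gives those of all $z_{j,\theta}$. All slopes together take $\Ot(N^2)$ time. Let $\varphi_j(\omega)$ be the largest profit of a point of weight at most $\omega$ in the convex hull of $\{z_{j,\theta}:\theta\in\Theta_N\}$.

For (i), pad $X$ with dummies to size $j$, and apply Lemma~\ref{lem:extreme}(i) to the family of all sets of $j$ tiny items. If the resulting point $y$ has less profit than $X$, the loss is at most $\mar(y)/N\le p(y)/N\le1$.

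For (ii), the maximum is attained on a segment between two sets $L,R$ of size $j$. Match the items of $L\setminus R$ with those of $R\setminus L$. Each matched pair is a segment of length at most $1$. Apply Lemma~\ref{lem:sweep} to these segments, and move the last point to its lighter endpoint.
\end{proof}

\section{Putting the Pieces Together}

\begin{theorem}\label{thm:main}
Let $\rho\in[1.9,2]$ be admissible, and let $\zeta=\min\{K,\eps^{-1/2}\}$. There is a randomized algorithm for $K$KP that runs in time
\[
\Ot\big(n+\zeta^{(1+\rho)/4}\,\eps^{-\rho}\big)\ \le\ \Ot\big(n+\eps^{-(9\rho+1)/8}\big)
\]
and, with high probability, returns a feasible set of profit at least $(1-\eps)\OPT$.
\end{theorem}
\begin{proof}
Put $D=\min\{\sqrt K,N^{1/4}\}$. We must achieve time $\Ot(n+D^{(1+\rho)/2}N^\rho)$. For $K>\sqrt N$, the second term equals $N^{(9\rho+1)/8}$, which is at least $N^{2.26}$.

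Let $g$ be the largest power of two that is at most $\max\{1,\min\{N,K/N\}\}$, and let $\sigma=\lambda(g-1)$. It suffices to find a set of weight at most $W$ and profit $\OPT-\Ot(1)$ with at most $K+\sigma$ items. Indeed, deleting its least profitable items until $K$ remain loses at most a fraction $\sigma/K\le\lambda/N$ of its profit.

If $N<K\le N^{1.7}$, first apply Lemma~\ref{lem:prune}. Let $S^*$ be the regular set given by Proposition~\ref{prop:regular} for an optimal solution of the remaining instance. Then $|S^*|=K$ and $\OPT-O(1)\le p(S^*)\le N$.

\paragraph{Case 1: $K\le N^{1.7}$.}
Let $b$ be the largest power of two that is at most $D$. Call an item \emph{large} if its profit exceeds $N/b$, and \emph{small} otherwise. The set $S^*$ has fewer than $b$ large items.

\emph{Large items.} Apply Proposition~\ref{prop:table} in plain mode with $M=b$, with $a=1$ and cell size $1$ in place of $g$, and with all multiples of $\lfloor\sqrt b\rfloor$ in $[0,b]$ as centers. Here $D_0=\sqrt b$, so some center is close enough to the number of large items in $S^*$. Since $C_\ell=O(\sqrt b)$ and $H_\ell\le N$, each center costs $\Ot(b^{\rho/2}N^\rho)$. The total is $\Ot(n+b^{(1+\rho)/2}N^\rho)$.

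\emph{Small items.} Apply Proposition~\ref{prop:table} with $M=K$, $a=b$, the above $g$, and the single center $K$. Use plain mode if $K\le\sqrt N$ and geometric mode otherwise. In both modes $b\le D_0$, so the center is close enough.

We claim that $C_\ell=O(D)$. This is immediate for $K\le N$. For $K>N$ it follows from
\[
\frac{D_\ell}{g_\ell}\le\frac{(2q_\ell K)^{1/4}}{\max\{1,\,q_\ell K/(2N)\}}=O(N^{1/4}).
\]
Also $H_\ell=O(N/\sqrt b)$. Hence \eqref{eq:time} is
\[
\Ot\big(K\sqrt N+ND^\rho(N/\sqrt D)^{\rho-1}+ND^2\big)=\Ot\big(D^{(1+\rho)/2}N^\rho\big),
\]
where we used that $K\sqrt N$ is at most $N$ in plain mode and at most $N^{2.2}$ in geometric mode. By \eqref{eq:size} and Lemma~\ref{lem:prune}, there are $\Ot(N^{2.2})$ items. So the setup in geometric mode takes $\Ot(N^{2.222})$ time, which is within the bound.

\emph{Combination.} The tables have $\Ot(DN)$ entries in total. Among the pairs of a large and a small entry with total weight at most $W$ and total cardinality at most $K+\sigma$, find the most profitable one. This takes one two-dimensional dominance query per entry, hence near-linear time. The approximations of the two parts of $S^*$ form such a pair, of profit $p(S^*)-\Ot(1)$.

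\paragraph{Case 2: $K>N^{1.7}$.}
Now $g\ge N^{0.7}/2$. Let $S_0$ be the set of tiny items of $S^*$ and let $S_1=S^*\setminus S_0$, so that $|S_1|\le N$. Apply Proposition~\ref{prop:table} to the items that are not tiny, in geometric mode, with $M=N$, $a=1$ and the above $g$. The centers are the $O(N^{0.3})$ multiples of $g$ in $[0,N]$. By \eqref{eq:size}, the setup takes $\Ot(N^{2.02})$ time.

Here $H_\ell=q_\ell N$ and $C_\ell\le1+(2q_\ell N)^{1/4}/\max\{1,q_\ell g\}$. Thus $C_\ell=O(N^{0.075})$ at every depth, and $C_\ell=O(1)$ when $q_\ell\ge N^{-0.6}$. It follows that $C_\ell^\rho q_\ell^{\rho-1}=O(1)$ at every depth. So each center costs $\Ot(N^\rho)$, and the total $\Ot(N^{\rho+0.3})$ is within the bound.

For each of the $\Ot(N^{1.3})$ entries $X$ of these tables, put $j=\min\{K,K+\sigma-|X|\}$. If $w(X)\le W$ and $j\ge K-N$, evaluate
\[
p(X)+\varphi_j\big(W-w(X)\big).
\]
Complete the best entry by Lemma~\ref{lem:relax}(ii). For the entry that approximates $S_1$, we have $j\ge K-|S_1|=|S_0|$ and $W-w(X)\ge w(S_0)$. By Lemma~\ref{lem:relax}(i), its value is at least $p(S^*)-\Ot(1)$.

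In both cases, the chosen sets are recovered by following pointers, and the dummies are removed.
\end{proof}

Without the cardinality constraint, one table is enough.

\begin{theorem}\label{thm:kp}
For every admissible $\rho\in[3/2,2]$, the 0-1 knapsack problem has a randomized FPTAS that runs in $\Ot(n+\eps^{-\rho})$ time and succeeds with high probability.
\end{theorem}
\begin{proof}
Preprocess as in Section~\ref{sec:pre} with $K=n$ and without dummies. We remove the tiny items in the standard way (see \cite[Section 4]{CLMZ24}). Sort them by decreasing ratio of profit to weight, cut the list into consecutive bundles of profit in $(1,2]$, and discard the remainder, whose profit is at most $1$. The tiny items of any solution can be replaced by the longest prefix of bundles of no larger weight, at a loss of at most $2$.

Treat each bundle as an item. All profits now exceed $1$, so an optimal set has at most $N$ items. Apply Proposition~\ref{prop:table} in plain mode with $M=g=N$, $a=1$ and center $0$. Then $C_\ell\le2$ for all $\ell$, so the time is $\Ot(n+N^{3/2}+N^\rho)$. Return the most profitable entry of weight at most $W$.
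\end{proof}

\section{Conclusion}

We lowered the worst-case exponent of $1/\eps$ for $K$KP from $4$ to $2.375$, and to $2.331$ with fast convolution. For 0-1 KP, we transferred the convolution exponent without loss. The remaining factor $\zeta^{(1+\rho)/4}$ comes from the top levels of the halving tree, where about $\sqrt\zeta$ cardinalities must be kept. We know neither how to remove this factor nor a lower bound showing that some such factor is needed. Whether $K$KP admits an FPTAS with running time $\Ot(n+\eps^{-\rho})$, or even $\Ot(n+\eps^{-2})$, for every $K$ remains open.

\begin{thebibliography}{99}\small
\bibitem{AS04} A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8, 2004.
\bibitem{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
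\bibitem{Bri17} K. Bringmann. A near-linear pseudopolynomial time algorithm for subset sum. \emph{SODA}, 2017.
\bibitem{BN21} K. Bringmann and V. Nakos. A fine-grained perspective on approximating subset sum and partition. \emph{SODA}, 2021.
\bibitem{CKPP00} A. Caprara, H. Kellerer, U. Pferschy and D. Pisinger. Approximation algorithms for knapsack problems with cardinality constraints. \emph{European J. Oper. Res.} 123, 2000.
\bibitem{Chan18} T. M. Chan. Approximation schemes for 0-1 knapsack. \emph{SOSA}, 2018.
\bibitem{CW89} B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{CLMZ24} L. Chen, J. Lian, Y. Mao and G. Zhang. A nearly quadratic-time FPTAS for knapsack. \emph{STOC}, 2024. arXiv:2308.07821.
\bibitem{CLMZ26} L. Chen, J. Lian, Y. Mao and G. Zhang. From convolution to knapsack approximation. arXiv:2611.22809, 2026.
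\bibitem{CMZ26} L. Chen, Y. Mao and G. Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.
\bibitem{CMWW19} M. Cygan, M. Mucha, K. W\c{e}grzycki and M. W{\l}odarczyk. On problems equivalent to $(\min,+)$-convolution. \emph{ACM Trans. Algorithms} 15, 2019.
\bibitem{DJM23} M. Deng, C. Jin and X. Mao. Approximating knapsack and partition via dense subset sums. \emph{SODA}, 2023.
\bibitem{Dud74} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10, 1974.
\bibitem{HS11} S. Har-Peled and M. Sharir. Relative $(p,\eps)$-approximations in geometry. \emph{Discrete Comput. Geom.} 45, 2011. arXiv:0909.0717.
\bibitem{HX24} Q. He and Z. Xu. Simple and faster algorithms for knapsack. \emph{SOSA}, 2024.
\bibitem{KPP04} H. Kellerer, U. Pferschy and D. Pisinger. \emph{Knapsack Problems}. Springer, 2004.
\bibitem{LL19} W. Li and J. Lee. A faster FPTAS for knapsack problem with cardinality constraint. arXiv:1902.00919, 2019.
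\bibitem{MC84} M. J. Magazine and M.-S. Chern. A note on approximation schemes for multidimensional knapsack problems. \emph{Math. Oper. Res.} 9, 1984.
\bibitem{Mao24} X. Mao. $(1-\eps)$-approximation of knapsack in nearly quadratic time. \emph{STOC}, 2024. arXiv:2308.07004.
\bibitem{MH06} M. Mastrolilli and M. Hutter. Hybrid rounding techniques for knapsack problems. \emph{Discrete Appl. Math.} 154, 2006.
\bibitem{MWW93} J. Matou\v{s}ek, E. Welzl and L. Wernisch. Discrepancy and approximations for bounded VC-dimension. \emph{Combinatorica} 13, 1993.
\bibitem{Zhou26} H. Zhou. Bounded knapsack in truly subquadratic time. arXiv:2611.15792, 2026.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:regular}}\label{app:regular}

Pad $O$ with dummies to size $K$, and consider the linear program
\[
\max\Big\{\sum_e\tilde p_ex_e\ \Big|\ \sum_e\tilde w_ex_e\le W+\tfrac12,\ \ \sum_{e\in E_t}x_e=|O\cap E_t|\ \text{for all $t$},\ \ 0\le x_e\le1\Big\}.
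\]
The indicator vector of $O$ is feasible. Take an optimal vertex $x$.

Suppose that $x$ has $f$ fractional coordinates, spread over $m$ classes. Each of these classes has at least two, so $f\ge2m$. Since $x$ is a vertex, $f\le m+1$. Thus either $x$ is integral, or it has exactly two fractional coordinates, which lie in one class and sum to $1$. In the latter case, set the one of smaller perturbed weight to $1$ and the other to $0$. Let $S^*$ be the resulting set.

We have $|S^*|=K$. Its weight is an integer below $W+3/4$, so it is feasible. The rounding loses less than $1$ in true profit, and the perturbation accounts for less than $1$ more. Hence $p(S^*)\ge p(O)-2$.

By complementary slackness, there are numbers $\tau$ and $\mu_t$ such that an item $e\in E_t$ has $x_e=1$ if $\tilde p_e-\tau\tilde w_e>\mu_t$, and $x_e=0$ if $\tilde p_e-\tau\tilde w_e<\mu_t$. By general position, the line $\tilde p-\tau\tilde w=\mu_t$ contains at most two points, and these include any fractional ones of $E_t$. A small shift or rotation of the line puts each of them on the required side. So $S^*$ is regular.\qed

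\section{Proof of Lemma~\ref{lem:halving}}\label{app:halving}

Fix a node $v$ of depth $\ell$, and write $q=q_\ell$. The items that reach depth $\ell$ are exactly those of profit at most $qN$.

\paragraph{Parts (i) and (ii).}
For numbers $\xi_e\ge1$, we claim that
\begin{equation}\label{eq:mgf}
\mathbb E\prod_{e\in S_v}\xi_e\ \le\prod_{e\in S:\ p_e\le qN}(1-q+q\xi_e).
\end{equation}
Put $\xi_e=1$ for the items that are outside $S$ or do not reach depth $\ell$. Condition on the items entering the parent of $v$. A pair $\{e,f\}$ contributes the factor
\[
\frac{\xi_e+\xi_f}2\le\frac{1+\xi_e}2\cdot\frac{1+\xi_f}2,
\]
and an unpaired item contributes $(1+\xi_e)/2$. Induction on the depth, with $(1+\xi_e)/2$ in place of $\xi_e$, proves \eqref{eq:mgf}.

Consequently, the Chernoff bounds for upper tails hold as if each item of profit at most $qN$ entered $v$ independently with probability $q$. At most $2/q$ items of $S$ stay at depth $\ell$. For $\ell<h$ this is because each has profit above $qN/2$, and for $\ell=h$ it is because $|S|\le M\le1/q$. This gives (i).

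The profit $p(S_v)$ is a sum of terms of size at most $qN$, with mean at most $qN$. This gives (ii). Since $qM\ge1/2$, we also obtain $|S_v|=\Ot(qM)$.

\paragraph{Part (iii).}
Condition on the items entering $v$, and assume the bounds just proved. The difference $p(S_{v'})-p(S_{v''})$ is a sum of independent random signs times fixed coefficients. The squares of the coefficients sum to at most
\[
\sum_{e\in S_v}p_e^2\le\min\{qN,N/a\}\cdot p(S_v)=\Ot(H_\ell^2).
\]
Hoeffding's inequality gives (iii).

\paragraph{Part (iv).}
Similarly, $|S_{v'}|-|S_{v''}|$ is a sum of independent random signs. There is one sign for each pair with exactly one member in $S$, and one for each unpaired item of $S$. Their number is at most $|S_v|=\Ot(qM)$.

In geometric mode, let $j_t=|S_v\cap E_t|$. By regularity and Theorem~\ref{thm:hs}, class $t$ contributes $\Ot(\sqrt{j_t})$ signs. By the Cauchy--Schwarz inequality,
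\[
\sum_{t=0}^N\sqrt{j_t}\le\sqrt{|S_v|}+\Big(\sum_{t=1}^Ntj_t\Big)^{1/2}\Big(\sum_{t=1}^N\frac1t\Big)^{1/2}=\Ot\big(\sqrt{qM}+\sqrt{qN}\big),
\]
since $\sum_ttj_t\le p(S_v)$. In both modes there are thus $\Ot(D_\ell^2)$ signs, and Hoeffding's inequality bounds their sum by $\Ot(D_\ell)$.

Let $\delta_\ell$ be the largest value of $\big||S_v|-q_\ell|S|\big|$ at depth $\ell$. At most $\kappa$ items of $S$ stay at each node, and $D_\ell=\Omega(1)$. Hence $\delta_0=0$ and $\delta_{\ell+1}\le\delta_\ell/2+\Ot(D_\ell)$. As $D_\ell\le\sqrt2\,D_{\ell+1}$, this recurrence gives $\delta_\ell=\Ot(D_\ell)$. A union bound over the $O(M)$ nodes completes the proof.\qed

\end{document}
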